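\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{A short proof for the third term in the Renewal Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Doney stated the asymptotic behaviour of the third term of the renewal
function when the steps have a regularly varying tail of index $-\alpha$,
$1<\alpha<2$. We give a short proof, which rests on two convolution
identities and treats all $\alpha$ together. For $\alpha\geq 3/2$ the
statement fails for some step distributions, including non-lattice ones. We
prove each of its assertions in exactly the cases where it is true, and give
the correct form in the lattice case.
\end{abstract}

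\section{Introduction and Results}

Let $S_0=0$, and let $S_n$ be the sum of $n$ independent non-negative
variables with distribution $F$ and mean $m$. Throughout, the tail
$\overline F$ belongs to $RV(-\alpha)$, the class of functions regularly
varying at infinity with index $-\alpha$. Here $1<\alpha<2$, and we put
$\beta=\alpha-1$. We call $F$ \emph{lattice} if it is concentrated on some
$d\mathbb Z$, the largest such $d$ being its span. We call it \emph{spread
out} if one of its convolution powers has a non-zero absolutely continuous
component. Set
\[
\phi(x)=m^{-1}\overline F(x),\qquad
\overline\Phi(x)=\int_x^\infty\phi(y)dy,\qquad
U(dx)=\sum_{n\geq0}P(S_n\in dx).
\]
With $U(x)=U[0,x]$, the remainder to be studied is
\[
V(x)=mU(x)-x-\int_0^x\overline\Phi(y)dy .
\]

The estimate $V(x)=o(\int_0^x\overline\Phi)$ goes back to Teugels \cite{T}
and Mohan \cite{M}, and Sgibnev \cite{Sg} freed it from regular variation. To
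go further, Doney \cite{D1} introduced
\[
g=2\phi-\phi*\phi,\qquad \overline G(x)=\int_x^\infty g(y)dy .
\]
Write
\[
b_\alpha=\int_0^1\frac{du}{u^\beta(1-u)^\beta},\qquad
c_\alpha=(1-2\beta)b_\alpha=\frac{\Gamma(1-\beta)^2}{\Gamma(1-2\beta)},
\]
the last expression being $0$ at $\beta=1/2$. Theorem 1 of \cite{D1} says that
$\overline G(x)/\overline\Phi(x)^2\to c_\alpha$, and makes the following three
assertions, without further conditions on $F$:
\begin{align}
V(x)&\sim b_\alpha x\overline\Phi(x)^2
 &&\text{for }\beta\neq1/2, \label{A}\\
V(x)&\to\int_0^\infty\overline G(y)dy
 &&\text{for }\beta=1/2,\ \int_0^\infty\overline\Phi^2<\infty, \label{B}\\
V(x)&=o\Big(\int_0^x\overline\Phi(y)^2dy\Big)
 &&\text{for }\beta=1/2,\ \int_0^\infty\overline\Phi^2=\infty. \label{C}
\end{align}

In this generality the theorem is false. If $F$ has span $d$, the jumps of $V$
tend to $d$, which rules out (\ref{B}), and also (\ref{A}) when $\beta>1/2$.
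Section 3 shows that excluding lattice laws does not rescue (\ref{A}). Doney's
erratum \cite{D2} reports an error and recovers the result, in essence, in two
special cases.

What decides the matter is whether Blackwell's theorem holds on intervals as
short as the term being sought. For a positive function $w$, say that $U$ is
\emph{uniform on the scale $w$} if
\[
\sup_{0\leq t\leq w(x)}\big|mU(x,x+t]-t\big|=o(w(x))\quad\text{as }x\to\infty .
\]

\begin{theorem}\label{main}
(i) For every $F$ as above, $\overline G(x)/\overline\Phi(x)^2\to c_\alpha$.

(ii) (a) The relation $V(x)\sim b_\alpha x\overline\Phi(x)^2$ holds for every
$F$ when $\beta<1/2$, and for every spread-out $F$ when $0<\beta<1$. In
general it holds if and only if $U$ is uniform on the scale
$x\overline\Phi(x)^2$.

(b) If $\beta=1/2$ and $\int_0^\infty\overline\Phi^2<\infty$, then
$\int_0^\infty\overline G=0$, and (\ref{B}) holds if and only if $F$ is
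non-lattice.

(c) If $\beta=1/2$ and $\int_0^\infty\overline\Phi^2=\infty$, then (\ref{C})
holds for every $F$.
\end{theorem}

\begin{remark}
Part (a) includes $\beta=1/2$. For spread-out $F$ it then gives
$V(x)\sim\pi x\overline\Phi(x)^2$, which is sharper than (\ref{B}) and
(\ref{C}).
\end{remark}

The proof compares $V$ with $\overline\Phi*\overline\Phi$, the next term in
the formal expansion at the end of \cite{D1}. We differentiate a Laplace
transform and feed a bound back into the resulting convolution identity. This
device is not new: I know it from Chover, Ney and Wainger \cite{CNW}, and
Doney \cite{D3} applies it to differences of the renewal mass function, in
obtaining local expansions in the lattice and absolutely continuous cases.
Rates in the local renewal theorem for laws with an absolutely continuous
component are given by Rogozin \cite{R}. We need no such rate, no Fourier
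inversion, and no result from \cite{D1} or \cite{Sg}. I have seen only the
abstract of \cite{D2}, and claim no priority for the failure of the original
statement or for its lattice and absolutely continuous versions.

\section{Proofs}

Put $h=\overline\Phi$ and $H=h*h$. All functions vanish on $(-\infty,0)$,
$xf$ stands for the function $x\mapsto xf(x)$, and $C$ is a constant which may
change from line to line. A hat denotes the Laplace transform, with argument
$s>0$. The functions which we identify by their transforms are
right-continuous and of polynomial growth, so the identities hold everywhere.

From \cite[\S1.5]{BGT} we use the uniform convergence theorem, Karamata's
theorem (which gives $x\phi\sim\beta h$), and the fact that
$\sup_{y\leq x}f(y)\sim f(x)$ for a locally bounded, regularly varying $f$ of
positive index. Call $w\in RV(\gamma)$ a \emph{weight} if $|\gamma|<1$ and
both $w$ and $1/w$ are locally bounded on $[0,\infty)$. For example, $h$ is a
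weight. Fixing $\theta\in(|\gamma|,1)$ and taking $f=x^\theta w$, we have for
large $x$
\begin{equation}
w(y)\leq2(x/y)^\theta w(x),\qquad 0<y\leq x. \label{pot}
\end{equation}
So if $f$ is locally bounded and $f/h\to a$, the substitution $y=xu$ and
dominated convergence give
\begin{equation}
\frac{f*w(x)}{xh(x)w(x)}\to a\int_0^1u^{-\beta}(1-u)^\gamma du .
\label{conv}
\end{equation}
In particular $H\sim b_\alpha xh^2$.

\medskip

(i) Write $p=\hat\phi$ and $k=\hat h$. Then $sk=1-p$, and hence
$sk'=-k-p'$. The transform of $\overline G$ is $(1-p)^2/s=sk^2$, and
$-(sk^2)'=(k+2p')k$. Therefore
\begin{equation}
\int_0^x\overline G(y)dy=H(x),\qquad x\overline G=(h-2x\phi)*h. \label{id1}
\end{equation}
Since $(h-2x\phi)/h\to1-2\beta$, (\ref{conv}) gives
$\overline G/h^2\to(1-2\beta)b_\alpha$. This proves (i).

\medskip

(ii) Define a signed measure and a probability measure on $[0,\infty)$ by
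\[
\mu(dy)=mU(dy)-dy,\qquad F^{\#}(dy)=m^{-1}yF(dy).
\]
We use three classical facts, for which see \cite[Chapters V and VI]{As}.
\begin{itemize}
\item $U[x,x+t]\leq U(t)$, so that $|\mu|[x,x+t]\leq C(1+t)$.
\item Blackwell's theorem: $\mu(x,x+d]\to0$, where $d$ is the span if $F$ is
lattice, and any positive number otherwise.
\item Stone's decomposition \cite{St}: if $F$ is spread out, $U$ is the sum of
a finite measure and a measure with a bounded density tending to $1/m$. Hence
$|\mu|[0,x]=o(x)$.
\end{itemize}

From $1-\hat F=msp$ we get $sp'=\widehat{F^{\#}}-p$, and also
\[
\hat\mu=\frac kp,\qquad \hat V=\frac{\hat\mu-k}{s}=\frac{k^2}{p},\qquad
\hat V-\hat H=\frac{sk^3}{p}.
\]
Consequently
\[
-(\hat V-\hat H)'=\frac{k^2}{p}\Big(-k-3sk'+\frac kp\,sp'\Big)
=\hat V\,\big(k+3p'+\hat\mu\,\widehat{F^{\#}}\big),
\]
that is,
\begin{equation}
x(V-H)=(h-3x\phi)*V+V*\mu*F^{\#}. \label{id2}
\end{equation}
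On the right, $V$ is convolved with things that are small on average. The
following lemma exploits this.

\begin{lemma}\label{L}
Let $w$ be a weight with $H=O(w)$. Then $V=H+o(w)$ if and only if $U$ is
uniform on the scale $w$. This is always the case when $F$ is spread out.
\end{lemma}

\begin{proof}
We have
\begin{equation}
V(a+t)-V(a)=\mu(a,a+t]-\int_a^{a+t}h(y)dy. \label{inc}
\end{equation}
Since $h\to0$, $w(x)=o(x)$ and $H$ is regularly varying, this shows that
$V=H+o(w)$ implies uniformity on the scale $w$.

Now suppose that $U$ is uniform on the scale $w$, or that $F$ is spread out.
The function $M(x)=1+\sup_{y\leq x}|V(y)|/w(y)$ is finite and non-decreasing.
It is enough to prove that
\begin{equation}
V*\mu(x)=\int_{[0,x]}V(x-y)\mu(dy)=o\big(M(x)xw(x)\big). \label{key}
\end{equation}
Indeed, $F^{\#}$ is a probability measure and
$\sup_{y\leq x}yw(y)\sim xw(x)\to\infty$, so $V*\mu*F^{\#}$ then obeys the
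same estimate. So does $(h-3x\phi)*V$, which is $O(Mxhw)$ by (\ref{conv}).
Thus (\ref{id2}) gives $V-H=o(Mw)$. As $H=O(w)$, it follows that
$M\leq C+M/2$. Hence $M$ is bounded and $V-H=o(w)$.

To prove (\ref{key}), fix $\varepsilon\in(0,1/2)$ and let
$J=(\varepsilon x,(1-\varepsilon)x]$. By (\ref{pot}) and the local bound on
$|\mu|$, the contribution of $[0,x]\setminus J$ is, for large $x$, at most
\[
CM(x)\Big(\varepsilon xw(x)+1+\sum_{1\leq n\leq\varepsilon x}(x/n)^\theta w(x)\Big)
\leq C\varepsilon^{1-\theta}M(x)xw(x),
\]
with $C$ independent of $\varepsilon$. It remains to show that $J$ contributes
$o(M(x)xw(x))$. On $J$ we have $V(x-y)=O(M(x)w(x))$. If $F$ is spread out,
then $|\mu|(J)=o(x)$ and we are done.

Otherwise, cut $J$ into $O(x/w(x))$ intervals $I$ of the form $(a,a+t]$, with
$t\leq\inf_{[\varepsilon x,x]}w$. Uniformity on the scale $w$ and (\ref{inc})
show that both $\mu(I)$ and the oscillation of $V(x-\cdot)$ on $I$ are
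$o(w(x))$, uniformly in $I$. Thus
\begin{equation}
\sum_I|\mu(I)|=o(x),\qquad
\max_I\,\sup_{y,z\in I}|V(x-y)-V(x-z)|=o(w(x)). \label{part}
\end{equation}
Replacing $V(x-y)$ on each $I$ by one of its values there, we bound the
contribution of $J$ by
\[
O(M(x)w(x))\sum_I|\mu(I)|+o(w(x))\,|\mu|(J)=o\big(M(x)xw(x)\big),
\]
as required.
\end{proof}

\medskip

Cutting $(x,x+t]$ into intervals of length $d$ and one shorter piece, we see
from Blackwell's theorem that $|\mu(x,x+t]|\leq d+(1+t)o(1)$ as $x\to\infty$,
uniformly in $t\geq0$. So $U$ is uniform on the scale $w$ whenever
$w\to\infty$. If $F$ is non-lattice then $d$ is arbitrary, and $\liminf w>0$
suffices. We now make two choices of $w$, each reset to $1$ on $[0,1]$ so that
it is a weight.

For (a), take $w=xh^2\in RV(1-2\beta)$ in Lemma \ref{L}. Then
$H\sim b_\alpha w$, and $w\to\infty$ when $\beta<1/2$.

For (b) and (c), take $w(x)=\int_0^xh^2$. As $h^2\in RV(-1)$, $w$ is slowly
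varying and $H\sim\pi xh^2=o(w)$, by \cite[Proposition 1.5.9a]{BGT}. The lemma
gives $V=o(w)$ if $w\to\infty$ or $F$ is non-lattice, which proves (c). If $w$
is bounded, then $\overline G$ is integrable by (i), and
$\int_0^\infty\overline G=\lim H=0$ by (\ref{id1}). Thus (\ref{B}) holds for
non-lattice $F$, and we have seen that it fails for lattice $F$. This
completes the proof of Theorem \ref{main}.

\section{The exceptional cases}

This section is not needed for Theorem \ref{main}. It shows that for lattice
laws only a periodic term is missing from (\ref{A}), whereas for non-lattice
laws the failure can be more serious. Write $\{x\}$ for the fractional part of
$x$.

\begin{theorem}\label{exc}
(i) If $F$ has span $d$, then for every $\beta\in(0,1)$
\[
V(x)-d\big(\tfrac12-\{x/d\}\big)\sim b_\alpha x\overline\Phi(x)^2 .
\]

(ii) For every $\alpha\in(1,2)$ there is a non-lattice $F$ such that
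$V(x)=O(x^{-\eta})$ holds for no $\eta>0$. When $\beta>1/2$, (\ref{A}) is
false for this $F$.
\end{theorem}

\begin{proof}
(i) Rescale so that $d=1$. For $x\geq0$ put
\[
\psi(x)=\tfrac12-\{x\},\qquad V_0=V-\psi,\qquad A(x)=1+\int_0^xh,
\]
and let $w$ be the weight used for (a). Since $xh\to\infty$, we have $h=o(w)$
and $A=o(xw)$.

Comparing transforms gives $\mu[0,x]=m\,h*U(x)$, which is $O(A(x))$ by the
local bound on $U$. Also $F^{\#}(y,\infty)=h(y)+y\phi(y)=O(h(y))$. As $U$ and
$F^{\#}$ are carried by the integers,
\begin{align*}
\psi*\mu(x)&=\psi(x)mU(x)-\int_0^x\psi=x\psi(x)+O(A(x)),\\
(x\psi)*F^{\#}(x)&=\psi(x)\int_0^xF^{\#}[0,y]dy=x\psi(x)+O(A(x)).
\end{align*}
Hence $\psi*\mu*F^{\#}=x\psi+O(A)$, and clearly $(h-3x\phi)*\psi=O(A)$. So
$V_0$ satisfies (\ref{id2}) up to an error $o(xw)$.

Now cut $J$ at the points $x-n$, $n\in\mathbb Z$. Blackwell's theorem gives
$\sum_I|\mu(I)|=o(x)$. On $[n,n+1)$ the function $V_0$ differs from
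$-\int_0^xh$ by a constant, so $V_0(x-\cdot)$ oscillates by at most
$h(\varepsilon x)=o(w(x))$ on each piece. Thus (\ref{part}) holds for $V_0$.
Apart from local boundedness, the sufficiency proof in Lemma \ref{L} used only
(\ref{id2}) and (\ref{part}), and an error $o(xw)$ in (\ref{id2}) does not
affect it. Therefore $V_0=H+o(w)$.

(ii) Let $\xi=1+\sum_{i\geq1}2^{-i!}$, which is irrational. Take any $F$ on
$\{1,2,\dots\}\cup\{\xi\}$ with $\overline F\in RV(-\alpha)$ and with atoms at
$1$ and $\xi$. For $j\geq3$ put $q=2^{j!}$ and $x_j=q^j/8$, an integer. Then
$\xi$ exceeds a multiple of $1/q$ by at most $2q^{-j-1}$. If $S_n\leq x_j+1$,
then $n\leq q^j/4$, so $S_n$ exceeds a multiple of $1/q$ by at most $1/(2q)$.
Hence $U$ puts no mass on $(x_j+\frac1{2q},x_j+\frac3{4q}]$, and $V$ falls by
at least $1/(4q)$ across this interval. At one of its endpoints, therefore,
$|V|\geq\frac1{8q}=\frac18(8x_j)^{-1/j}$. Let $j\to\infty$.
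\end{proof}

\section{Concluding remarks}

The proof in \cite{D1} starts from $V=m\,\overline G*U$ and replaces $mU$ by
Lebesgue measure. For $\beta>1/2$ the function $\overline G$ changes sign and
has total integral zero. A small relative error in $U$ can then outweigh the
term being sought, and this is why a condition on the fine structure of $U$
has to appear. In (\ref{id2}) the cancellation has already been carried out,
and absolute bounds suffice.

We have dealt only with non-negative steps. The extension to two-sided random
walks in \cite{D1} is not considered here.

\end{document}
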